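\documentclass[reqno,11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\CI}{\mathcal C^\infty}
\newcommand{\CIc}{\mathcal C^\infty_{\mathrm c}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\epsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\dS}{{\mathrm{dS}}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
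\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\bhm}{\mathfrak m}
\newcommand{\bha}{\mathbf a}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\conf}{\mathfrak{conf}}

\begin{document}

\title{A short proof of black hole gluing in de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Hintz's theorem that Schwarzschild--de~Sitter or Kerr--de~Sitter black holes with balanced parameters can be glued into de~Sitter space near points of its future conformal boundary. Combining ideas of Friedrich and Pleba\'nski, we write the Einstein equation as three transport equations coupled to one symmetric hyperbolic equation, all regular at the boundary and with explicit initial data. We glue the data using the Poincar\'e lemma and linear algebra. The proof needs no linearized Einstein operator, formal power series, weighted function spaces, or elliptic theory.
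\end{abstract}

\maketitle

\section{Introduction}
\label{SI}

This paper concerns 4-dimensional Lorentzian metrics, of signature $({-}{+}{+}{+})$, which solve the Einstein vacuum equation
\begin{equation}
\label{EqIEin}
  \Ric(g)-\Lambda g=0,\qquad \Lambda>0.
\end{equation}
The basic example is de~Sitter space, the interior of
\[
  M=(-\pi/2,\pi/2]_s\times\Sph^3,\qquad g_\dS=(3/\Lambda)\cos^{-2}(s)(-ds^2+g_{\Sph^3}).
\]
We identify its future conformal boundary $\pa M$ with the unit sphere in $\R^4$. A single black hole of mass $\bhm$ is described by the Schwarzschild--de~Sitter (SdS) metric
\begin{equation}
\label{EqISdS}
  g_\bhm=-\mu_\bhm\,dt^2+\mu_\bhm^{-1}dr^2+r^2g_{\Sph^2},\qquad \mu_\bhm=1-\frac{2\bhm}{r}-\frac{\Lambda r^2}{3}.
\end{equation}
It has an event horizon and a cosmological horizon when $\bhm$ is subextremal, meaning $0<\bhm<(9\Lambda)^{-1/2}$. Hintz \cite{Hin21} showed that several such black holes can be placed in one spacetime.\footnote{We use the numbering of the first arXiv version of \cite{Hin21}. Our subextremal range is that of \cite[Remark~3.3]{Hin21}; the bound is printed as $(3\Lambda)^{-1/2}$ in \cite[Theorem~1.1]{Hin21}. The gluing itself works for all real masses, see Theorem~\ref{ThmS}.}

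\begin{thm}[{\cite[Theorem~1.1]{Hin21}}]
\label{ThmI}
  Let $p_1,\ldots,p_N\in\Sph^3$ be distinct, and let $\bhm_1,\ldots,\bhm_N$ be subextremal masses with $\sum_j\bhm_jp_j=0\in\R^4$. Then \eqref{EqIEin} has a solution $g$ near $\pa M$ such that:
  \begin{enumerate}
  \item near $p_j$, it is isometric to a region of the SdS spacetime of mass $\bhm_j$ which contains future affine complete event and cosmological horizons;
  \item away from the $p_j$, the tensor $\cos^2(s)(g-g_\dS)$ is $\cos^3(s)$ times a tensor which is smooth up to $\pa M$.
  \end{enumerate}
\end{thm}

It is understood that the points $p_j$ and the curvature singularities $r=0$ are not part of the domain of $g$. Our purpose is to give a simpler proof of this result. We prove the precise version \cite[Theorem~3.2]{Hin21} as Theorem~\ref{ThmS}, and its Kerr--de~Sitter (KdS) extension \cite[Theorem~4.4]{Hin21} as Theorem~\ref{ThmK}. We do not revisit the supplementary results of \cite{Hin21} on weaker asymptotics, intersecting horizons, and noncompact topology.

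\subsection{Gluing at the conformal boundary}

Localized gluing, which goes back to Corvino \cite{Cor00}, usually requires solving the nonlinear constraint equations. At a spacelike conformal boundary, Friedrich \cite{Fri86} found that only a linear constraint remains: a trace-free symmetric 2-tensor $k$ must be divergence-free. To glue such tensors, one solves $\dv k'=f$ with $k'$ trace-free and of prescribed support. Hintz does this with a theorem of Delay \cite{Del12}, which rests on elliptic theory in weighted spaces. Solution operators with control of supports have since been constructed by N\"utzi \cite[Appendix~A]{Nut24}, starting from a homotopy for the de~Rham complex, and by Isett--Mao--Oh--Tao \cite{IMOT25}, by integration along curves. For the related use of potentials, see \cite{Bei97,Del26}.

We need only one smooth solution, and no estimates. Lemma~\ref{LemmaSDiv} obtains it from the Poincar\'e lemma and the absence of cubic conformal Killing fields on $\R^3$. Reduction to the ordinary divergence is also the idea of \cite{Nut24}, and the finite-dimensionality of the cokernel is also the mechanism behind \cite{IMOT25}.

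\subsection{Scattering problems for the Einstein equation}

The longer part of the problem is to produce a spacetime from $k$. Two routes are known.

The proof in \cite{Hin21} computes two orders of the linearized Einstein operator at $\pa M$, constructs a Taylor series solution, and sums it by Borel's lemma. It then solves a singular quasilinear wave equation in weighted Sobolev spaces, and recovers the gauge condition by unique continuation from $\pa M$. This method was extended to all dimensions in \cite{Hin24} (see also \cite{FG12,RSR18}). Verlemann \cite{Ver25} adapted it to charged black holes and streamlined its formal part.

The other route, indicated in \cite[Remark~3.11]{Hin21}, is to quote Friedrich's existence theorem \cite{Fri86}. The work then lies in deriving the conformal field equations, solving their constraints at the boundary, reducing them to a hyperbolic system, and analyzing the subsidiary system; see \cite{VK16} for a full account.

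We follow the outline of the second route, but prove the existence statement directly (Proposition~\ref{PropA}). Two of the ideas are Friedrich's: the rescaled Weyl tensor serves as an unknown, and in a Gaussian gauge all other unknowns obey transport equations \cite{Fri95}. We implement them with a geodesic boundary defining function \cite{GL91} and the self-dual variables of Pleba\'nski \cite{Ple77} and Ashtekar \cite{Ash86}. (Related formulations by differential forms appear in \cite{RT14,Nut25}.) The unknowns are then three $\R^3$-valued 1-forms and one matrix $\psi=E+iB$, and the whole system is
\[
  \theta'=\tau\lambda,\qquad \lambda'=-E\theta,\qquad \omega'=\tau B\theta,\qquad \psi'=-i\sym\curl\psi.
\]
Its initial data can be written down at once, and its constraints propagate by one short calculation (Lemma~\ref{LemmaAId}). Since the coefficients are smooth at $\pa M$, the textbook local theory of symmetric hyperbolic systems gives existence, smoothness up to $\pa M$, and exact agreement with the black hole metrics. This reduction and the proof of Lemma~\ref{LemmaSDiv} are our contribution; the statements they establish are known.

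\subsection{Outline of the paper}

We solve the scattering problem in \S\ref{SA}, glue SdS black holes in \S\ref{SS}, and treat KdS black holes in \S\ref{SK}. Multiplying a metric by $\Lambda/3$ multiplies all masses and specific angular momenta by $\sqrt{\Lambda/3}$ and preserves the balance conditions. We therefore assume from now on that
\[
  \Lambda=3,
\]
and we call $g$ \emph{Einstein} if $\Ric(g)=3g$.

\section{Analysis near the conformal boundary}
\label{SA}

We state the existence result in \S\ref{SsAD}, derive the hyperbolic system in \S\ref{SsAE}, and solve it in \S\ref{SsAC}.

\subsection{De Sitter space; scattering data}
\label{SsAD}

Put $h=g_{\Sph^3}$ and $\tau=2\tan(\frac\pi4-\frac s2)$. Then $\cos s=\tau/(1+\tau^2/4)$, and
\[
  M=[0,\infty)_\tau\times\Sph^3,\qquad g_\dS=\tau^{-2}\bigl(-d\tau^2+(1+\tau^2/4)^2h\bigr).
\]
For an open set $S\subset\Sph^3$, `near $S$' means `on a neighborhood of $\{0\}\times S$ in $M$'. We write $\cO(\tau^n)$ for $\tau^n$ times a quantity which is smooth up to $\tau=0$.

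\begin{definition}
\label{DefA}
  A metric $g$ is \emph{admissible near $S$} if $\tau^{-1}(g-g_\dS)$ is smooth near $S$. Its \emph{scattering datum} $k(g)$ is the $h$-trace-free part of the restriction of $\tau^{-1}(g-g_\dS)$ to $TS$.
\end{definition}

In the notation of \cite{Hin21}, admissibility means $g-g_\dS\in\tau^3\CI(S^2\,{}^0T^*M)$. This section is devoted to the following result.

\begin{prop}
\label{PropA}
  Let $S_0\subset S\subset\Sph^3$ be open. Suppose $g_0$ is admissible near $S$ and Einstein near $S_0$.
  \begin{enumerate}
  \item\label{ItA1} We have $\dv_hk(g_0)=0$ on $S_0$.
  \item\label{ItA2} Let $k$ be a smooth, trace-free, divergence-free symmetric 2-tensor on $S$ with $k=k(g_0)$ on $S_0$. Then there is an admissible Einstein metric $g$ near $S$ such that $k(g)=k$, and $g=g_0$ near $S_0$.
  \end{enumerate}
\end{prop}

We start with the usual geodesic normal form, cf.\ \cite[\S5]{GL91}.

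\begin{lemma}
\label{LemmaAGauge}
  Let $g$ be admissible near $S$. There is a diffeomorphism $\Phi=\mathrm{id}+\cO(\tau^4)$ between neighborhoods of $S$ such that $\Phi^*g=\tau^{-2}(-d\tau^2+h_\tau)$ for a smooth family of spatial metrics $h_\tau$. Pullback by any diffeomorphism $\mathrm{id}+\cO(\tau^4)$ preserves admissibility and scattering data.
\end{lemma}
\begin{proof}
  Let $\bar g=\tau^2g$. The function $\hat\tau=\tau e^u$ satisfies $|d\hat\tau|^2_{\hat\tau^2g}=-1$ if
  \[
    2\la d\tau,du\ra_{\bar g}+\tau|du|_{\bar g}^2=-\tau^{-1}(1+|d\tau|_{\bar g}^2),\qquad u|_{\tau=0}=0.
  \]
  This scalar first order problem is noncharacteristic, and its right hand side is $\cO(\tau^2)$. It thus has a smooth solution near $S$, and $u=\cO(\tau^3)$. Hence minus the $\hat\tau^2g$-gradient of $\hat\tau$ is $\pa_\tau+\cO(\tau^3)$. Let $\Phi(\tau,x)$ be the time $\tau$ flow of this vector field from $(0,x)$. Then $\Phi=\mathrm{id}+\cO(\tau^4)$, $\Phi^*\hat\tau=\tau$, and $\Phi^*(\hat\tau^2g)=-d\tau^2+h_\tau$.

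  For any $\Phi=\mathrm{id}+\cO(\tau^4)$, the tensor $\Phi^*\bar g-\bar g$ is $\cO(\tau^3)$, with spatial part $\cO(\tau^4)$. Also $\Phi^*\tau=\tau(1+\cO(\tau^3))$. Thus $\tau^{-1}(\Phi^*g-g)$ is smooth, and its restriction to $TS$ is a multiple of $h$.
\end{proof}

\subsection{The Einstein equation as a regular hyperbolic system}
\label{SsAE}

Indices $a,b,c,l$ run from $1$ to $3$ and are summed when repeated. A prime denotes $\pa_\tau$, and $d=d_S+d\tau\wedge\pa_\tau$. For $\C^3$-valued forms, put $(\alpha\times\beta)^a=\eps_{abc}\alpha^b\wedge\beta^c$; this product is symmetric on 1-forms. A $\C^3$-valued 1-form $A$ defines a connection $d+A\times{}$ with curvature $F_A=dA+\half A\times A$.

Let $(e^0,e)$, $e=(e^1,e^2,e^3)$, be an orthonormal coframe for a Lorentzian metric $g$. The Levi-Civita connection is given by the unique $\R^3$-valued 1-forms $\omega,\kappa$ with
\begin{equation}
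\label{EqACartan}
  de^0+\kappa^a\wedge e^a=0,\qquad de+\omega\times e+\kappa\wedge e^0=0.
\end{equation}
The real and imaginary parts of $F_{\omega+i\kappa}$ are the rotation and boost components of the Riemann tensor. The metric is Einstein if and only if
\begin{equation}
\label{EqAPleb}
  F_{\omega+i\kappa}=(\Psi-1)\bigl(\half e\times e-i\,e^0\wedge e\bigr)
\end{equation}
for a function $\Psi$ with values in the symmetric trace-free complex $3\times3$ matrices \cite{Ple77,Kra11}. This is a pointwise algebraic fact. The term $-1$ gives the tensor of constant curvature one, and the term $\Psi$ gives the general Weyl tensor, with electric and magnetic parts $\operatorname{Re}\Psi$ and $\operatorname{Im}\Psi$.

Our unknowns are $\tau$-dependent $\R^3$-valued 1-forms $\theta,\lambda,\omega$ on $S$, with $\theta$ a coframe, and a symmetric trace-free matrix function $\psi=E+iB$, with $E,B$ real. They determine the metric
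\begin{equation}
\label{EqAMetric}
  g=\tau^{-2}(-d\tau^2+\theta^a\otimes\theta^a)
\end{equation}
and the forms
\[
  \sigma=\half\theta\times\theta,\qquad v=\theta^1\wedge\theta^2\wedge\theta^3,\qquad \Sigma=\sigma-i\,d\tau\wedge\theta,\qquad \Gamma=\omega+i\tau\lambda.
\]
Since $\theta^a\wedge\theta^b=\eps_{abc}\sigma^c$ and $\theta^a\wedge\sigma^b=\delta_{ab}v$, every symmetric matrix $P$ satisfies
\begin{equation}
\label{EqAAlg}
  \theta\times P\theta=(\tr P-P)\sigma,\qquad P\theta\times\sigma=0.
\end{equation}

Let $D=d+\Gamma\times{}$ and $D_S=d_S+\Gamma\times{}$, extended to matrices by the Leibniz rule, and write $D\psi=\psi'\,d\tau+(\nabla_a\psi)\theta^a$. If $\theta_a$ denotes the frame dual to $\theta$, then $\nabla_a\psi$ is $\theta_a(\psi)$ plus the commutator of a skew matrix with $\psi$. It is thus symmetric and trace-free. Put
\[
  q_a=\nabla_b\psi_{ab},\qquad (\curl\psi)_{ab}=\eps_{bcl}\nabla_c\psi_{al}.
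\]
With $\sym$ denoting the symmetric part of a matrix, the evolution equations are
\begin{subequations}
\label{EqASys}
\begin{gather}
\label{EqATransport}
  \theta'=\tau\lambda,\qquad \lambda'=-E\theta,\qquad \omega'=\tau B\theta, \\
\label{EqAWeyl}
  \psi'+i\sym\curl\psi=0.
\end{gather}
\end{subequations}
The constraints are the vanishing of $q$ and of the real 2-forms
\begin{align*}
  T&=d_S\theta+\omega\times\theta, \\
  G&=d_S\omega+\half\omega\times\omega+\theta\times\lambda-\half\tau^2\lambda\times\lambda-\tau E\sigma, \\
  C&=d_S\lambda+\omega\times\lambda-B\sigma.
\end{align*}
These are the torsion and the errors in the Gauss and Codazzi equations.

\begin{lemma}
\label{LemmaAEin}
  Suppose that $\theta'=\tau\lambda$, $\lambda^a\wedge\theta^a=0$, and $T=0$. Then, in $\tau>0$, the metric \eqref{EqAMetric} with coframe $(d\tau/\tau,\theta/\tau)$ satisfies \eqref{EqAPleb} with $\Psi=\tau^3\psi$ if and only if \eqref{EqATransport} holds and $G=C=0$.
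\end{lemma}
\begin{proof}
  By the hypotheses, $\omega$ and $\kappa=\tau\lambda-\theta/\tau$ solve \eqref{EqACartan}. We have
  \begin{gather*}
    \kappa'=\tau\lambda'+\tau^{-2}\theta,\qquad d_S\kappa+\omega\times\kappa=\tau(C+B\sigma), \\
    \half\kappa\times\kappa=\half\tau^2\lambda\times\lambda-\theta\times\lambda+\tau^{-2}\sigma.
  \end{gather*}
  The difference of the two sides of \eqref{EqAPleb} is therefore
  \[
    F_{\omega+i\kappa}+\tau^{-2}\Sigma-\tau\psi\Sigma=d\tau\wedge\bigl(\omega'-\tau B\theta+i\tau(\lambda'+E\theta)\bigr)+G+i\tau C.\qedhere
  \]
\end{proof}

\subsection{Propagation of the constraints; solution of the scattering problem}
\label{SsAC}

Consider the 3-form $J=D\psi\wedge\Sigma$. Expanding gives $J=qv+d\tau\wedge(\psi'+i\curl\psi)\sigma$. The skew part of $\curl\psi$ is determined by $\eps_{abc}(\curl\psi)_{ab}=\nabla_c\psi_{aa}-\nabla_a\psi_{ac}=-q_c$. Hence
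\begin{equation}
\label{EqAJ}
  J=qv+d\tau\wedge H,\qquad H=(\psi'+i\sym\curl\psi)\sigma-\tfrac i2\sigma\times q.
\end{equation}
Separating symmetric and skew parts, we see that $H=0$ if and only if \eqref{EqAWeyl} holds and $q=0$.

\begin{lemma}
\label{LemmaAId}
  Suppose that $\theta,\lambda,\omega,\psi$ are smooth near $S$ and satisfy \eqref{EqATransport} and $\lambda^a\wedge\theta^a=0$. Put $Z=G+i\tau C$. Then
  \begin{align}
  \label{EqAId1}
    T'&=\tau C, \\
  \label{EqAId2}
    G'+i\tau C'&=-\tau(H+i\psi T), \\
  \label{EqAId3}
    DJ&=Z\times\psi\Sigma-\psi(Z\times\Sigma)-D\psi\wedge(T\times\theta+i\,d\tau\wedge T).
  \end{align}
\end{lemma}
\begin{proof}
  By assumption, $\lambda=L\theta$ with $L$ symmetric. We use \eqref{EqAAlg} throughout. First, $T'=\tau(d_S\lambda+\omega\times\lambda)+\tau B\theta\times\theta=\tau C$, which is \eqref{EqAId1}.

  Next, we have
  \[
    \sigma'=\tau\lambda\times\theta,\quad D_S\theta=T+i\tau\lambda\times\theta,\quad D_S\sigma=T\times\theta,\quad \Gamma'=i\lambda-i\tau\psi\theta.
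  \]
  Together with the definitions of $G$ and $C$, these give
  \begin{align}
  \label{EqADSigma}
    D\Sigma&=D_S\sigma+d\tau\wedge(\sigma'+iD_S\theta)=T\times\theta+i\,d\tau\wedge T, \\
  \label{EqAF}
    F_\Gamma&=\tau\psi\Sigma+(i\,d\tau\wedge\lambda-\theta\times\lambda)+Z.
  \end{align}
  Apply $D$ to each of the three terms of \eqref{EqAF} and contract with $\pa_\tau$. The first term gives $\psi\sigma+\tau(H+i\psi T)$. The second gives
  \[
    -iD_S\lambda-(\theta\times\lambda)'=-i(C+B\sigma+i\tau\lambda\times\lambda)-(\tau\lambda\times\lambda+E\sigma)=-iC-\psi\sigma.
  \]
  The third gives $G'+i\tau C'+iC$. The sum vanishes by the Bianchi identity $DF_\Gamma=0$. This is \eqref{EqAId2}.

  Finally, $J=D(\psi\Sigma)-\psi D\Sigma$ and $D^2=F_\Gamma\times{}$, so
  \[
    DJ=F_\Gamma\times\psi\Sigma-\psi(F_\Gamma\times\Sigma)-D\psi\wedge D\Sigma.
  \]
  In terms of the complex conjugate $\ol\Sigma$, equation \eqref{EqAF} reads
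  \[
    F_\Gamma-Z=P\Sigma+(L-\half\tr L)\ol\Sigma,\qquad P=\tau\psi-\half\tr L.
  \]
  Now $\ol\Sigma{}^a\wedge\Sigma^b=0$ and $\Sigma^a\wedge\Sigma^b=-2i\delta_{ab}\,d\tau\wedge v$. Hence $(F_\Gamma-Z)\times\Sigma$ and $(F_\Gamma-Z)\times\psi\Sigma$ are multiples of $\eps_{abc}P_{bc}$ and $\eps_{abc}(P\psi)_{bc}$. Both vanish, since $P$ and $P\psi$ are symmetric. With \eqref{EqADSigma}, this proves \eqref{EqAId3}.
\end{proof}

We use the standard local theory of quasilinear symmetric hyperbolic systems \cite{Kat75}, \cite[Chapter~16]{Tay11} in the following form. Consider
\[
  u'=A^a(\tau,x,u)W_au+b(\tau,x,u),
\]
where $u$ takes values in an open subset of $\R^n$, the $W_a$ are smooth vector fields on $S$, the functions $A^a,b$ are smooth, and the matrices $A^a$ are symmetric. \emph{For all smooth data at $\tau=0$, there is a smooth solution near $S$. Two smooth solutions whose data agree on an open set $S_0$ agree near $S_0$.} Here $S$ need not be compact, as local solutions patch together by finite speed of propagation.

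\begin{proof}[Proof of Proposition~\ref{PropA}]
  Let $\theta_0$ be a left-invariant orthonormal coframe on $\Sph^3=SU(2)$, oriented so that $d\theta_0+\theta_0\times\theta_0=0$. We use it to identify 2-tensors with matrices. For a trace-free symmetric $k$, consider the initial data
  \begin{equation}
  \label{EqAData}
    \theta=\omega=2\lambda=\theta_0,\qquad \psi=-\tfrac32k\qquad\text{at}\ \tau=0.
  \end{equation}
  They satisfy $T=G=C=0$ and $q=-\frac32\dv_hk$. Moreover, \eqref{EqATransport} and \eqref{EqAData} imply
  \begin{equation}
  \label{EqAExp}
    \theta=\bigl(1+\tfrac14\tau^2+\half\tau^3k\bigr)\theta_0+\cO(\tau^4),
  \end{equation}
  so the metric \eqref{EqAMetric} is admissible and has scattering datum $k$.

  \emph{Step 1: existence.} Let $\dv_hk=0$. Write \eqref{EqASys} in components with respect to $\theta_0$. The only spatial derivatives are those of $\psi$ in \eqref{EqAWeyl}. Their symbol $\psi\mapsto i\sym(\eps_{bcl}\xi_c\psi_{al})$ is Hermitian on symmetric trace-free matrices for real $\xi$, because $\eps_{bcl}\xi_c$ is real and skew in $b,l$. Thus \eqref{EqASys} is symmetric hyperbolic, and it has a smooth solution near $S$ with data \eqref{EqAData}. We have $\lambda^a\wedge\theta^a=0$, since this holds initially and
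  \[
    (\lambda^a\wedge\theta^a)'=-E_{ab}\theta^b\wedge\theta^a+\tau\lambda^a\wedge\lambda^a=0.
  \]

  Now apply Lemma~\ref{LemmaAId}, in which $H=-\frac i2\sigma\times q$. Take real and imaginary parts of \eqref{EqAId2}, dividing the latter by $\tau$, and insert \eqref{EqAJ} into \eqref{EqAId3}. Modulo terms which are linear in $(T,G,C,q)$, contain no derivatives of these, and have smooth coefficients, we obtain
  \[
    T'\equiv0,\qquad G'\equiv0,\qquad C'\equiv0,\qquad q_a'+\tfrac i2\eps_{abc}\theta_b(q_c)\equiv0.
  \]
  This is a linear homogeneous symmetric hyperbolic system with vanishing data. So $T,G,C,q$ vanish near $S$. By Lemma~\ref{LemmaAEin}, the metric \eqref{EqAMetric}, which we call $g_k$, is Einstein.

  \emph{Step 2: the given metric solves the same system.} Use Lemma~\ref{LemmaAGauge} to write $\Phi^*g_0=\tau^{-2}(-d\tau^2+h_\tau)$ near $S$. By admissibility, the $h_\tau$-symmetric endomorphism $K=\half h_\tau^{-1}h_\tau'$ equals $\tau/2+\cO(\tau^2)$. Solve $\theta'=\theta\circ K$ with $\theta|_{\tau=0}=\theta_0$. Then $\theta$ is $h_\tau$-orthonormal, and $\lambda:=\theta'/\tau$ is smooth, with $\lambda^a\wedge\theta^a=0$ and $\lambda|_{\tau=0}=\theta_0/2$. Let $\omega$ be the Levi-Civita connection form of $h_\tau$, so that $T=0$. As $\theta=\theta_0+\cO(\tau^2)$, we also have $\omega=\theta_0+\cO(\tau^2)$.

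  Near $S_0$, the metric is Einstein, so \eqref{EqAPleb} defines $\psi:=\tau^{-3}\Psi$ for $\tau>0$. Lemma~\ref{LemmaAEin} gives \eqref{EqATransport} and $G=C=0$. In particular, $E\theta=-\lambda'$ and $B\theta=\omega'/\tau$, so $\psi$ is smooth up to $\tau=0$. Then \eqref{EqAId2} gives $H=0$, that is, \eqref{EqAWeyl} and $q=0$. At $\tau=0$, the equation $C=0$ says that $B=0$. The data thus have the form \eqref{EqAData}, with $k(\Phi^*g_0)=k(g_0)$ in place of $k$ by \eqref{EqAExp}. Since $q=0$, this proves part~\eqref{ItA1}.

  In the setting of part~\eqref{ItA2}, uniqueness for \eqref{EqASys} now gives $g_k=\Phi^*g_0$ near $S_0$. By Lemma~\ref{LemmaAGauge}, the metric $g=(\Phi^{-1})^*g_k$ has the required properties.
\end{proof}

\section{Multi-Schwarzschild--de~Sitter spacetimes}
\label{SS}

For $p\in\Sph^3$, let $U_p=\Sph^3\setminus\{p,-p\}$, and let $\Sph_p^2=\Sph^3\cap p^\perp$ be the equator. The static coordinates $(t,r,y)$, with $r>1$ and $y\in\Sph^2_p$, of a point $(s,x)\in M$ near $U_p$ are defined by
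\begin{equation}
\label{EqSStatic}
  x=\la x,p\ra p+(r\cos s)\,y,\qquad \tanh t=\la x,p\ra/\sin s.
\end{equation}
Then $(r^{-1},t,y)$ are smooth coordinates up to $U_p$, and $r\tau$ is smooth and positive. In these coordinates, $g_\dS$ is \eqref{EqISdS} with $\bhm=0$. For any $\bhm\in\R$, we denote by $g_{p,\bhm}$ the metric \eqref{EqISdS} in the same coordinates, for large $r$. This is the metric so denoted in \cite{Hin21}.

\begin{definition}
\label{DefS}
  A collection of pairs $(p_j,\bhm_j)\in\Sph^3\times\R$, $j=1,\ldots,N$, is \emph{balanced} if the $p_j$ are distinct and $\sum_j\bhm_jp_j=0$.
\end{definition}

\begin{thm}[{\cite[Theorem~3.2]{Hin21}}]
\label{ThmS}
  Let $(p_j,\bhm_j)$, $j=1,\ldots,N$, be balanced. Let $V_j\subset U_{p_j}$ be punctured open balls around $p_j$ with pairwise disjoint closures. Then there is a metric $g$ near $\Sph^3\setminus\{p_1,\ldots,p_N\}$ such that:
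  \begin{enumerate}
  \item $g$ is Einstein;
  \item $g=g_{p_j,\bhm_j}$ near $V_j$;
  \item $g$ is admissible, that is, $\tau^2(g-g_\dS)=\cO(\tau^3)$.
  \end{enumerate}
\end{thm}

By Proposition~\ref{PropA}, it suffices to glue scattering data. We identify the obstruction in \S\ref{SsSO} and evaluate it in \S\ref{SsSC}.

\subsection{The divergence equation and its obstruction}
\label{SsSO}

The space $\conf$ of conformal Killing fields of $\Sph^3$ consists of
\begin{equation}
\label{EqSConf}
  Y_{u,\fb}(x)=u-\la u,x\ra x+\fb x,\qquad u\in\R^4,\ \fb\in\so_4.
\end{equation}
By Liouville's theorem, stereographic projection identifies $\conf$ with the space of all conformal Killing fields of $\R^3$, and these are polynomials of degree at most two \cite[\S1.4]{Sch08}. The next lemma is essentially a special case of \cite{Del12}; we give an elementary proof.

\begin{lemma}
\label{LemmaSDiv}
  Let $\Omega\subsetneq\Sph^3$ be open and connected. Let $f$ be a smooth 1-form with compact support in $\Omega$, and suppose $\int f(Y)\,d\mathrm{vol}_h=0$ for all $Y\in\conf$. Then $f=\dv_hk'$ for a smooth trace-free symmetric 2-tensor $k'$ with compact support in $\Omega$.
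\end{lemma}
\begin{proof}
  For trace-free symmetric $k'$ and $w>0$, one has $\dv_{w^2h}(w^{-1}k')=w^{-3}\dv_hk'$. Hypothesis and conclusion are thus invariant under $(h,f)\mapsto(w^2h,w^{-3}f)$, and we may take $\Omega\subset\R^3$ with the Euclidean metric. Let $\cR$ be the space of all $\dv k'$ with $k'$ as in the statement. Let $\cK Y$ be the trace-free symmetric gradient of a vector field $Y$, so that $\int(\dv k')\cdot Y=-\int\la k',\cK Y\ra$.

  First, $\cR$ contains all third derivatives. By Liouville's theorem, $\cK$ is injective on homogeneous cubic vector fields. A left inverse provides constant linear maps $c_{\alpha\beta}$, from trace-free symmetric matrices to $\R^3$, with
  \[
    \pa^\alpha Y=\sum_{|\beta|=2}c_{\alpha\beta}\,\pa^\beta\cK Y,\qquad|\alpha|=3.
  \]
  This holds for all smooth $Y$, since both sides involve only third derivatives of $Y$. Taking adjoints gives $\pa^\alpha F=\dv\bigl(\sum_\beta c_{\alpha\beta}^*\pa^\beta F\bigr)\in\cR$ for all $F\in\CIc(\Omega;\R^3)$.

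  Next, let $\cP$ be the finite-dimensional space of polynomial vector fields of degree at most two. By integration, $\cR$ defines a subspace of $\cP^*$ whose annihilator is $\cP\cap\ker\cK=\conf$. By hypothesis, the functional defined by $f$ lies in this subspace. After subtracting an element of $\cR$, we may therefore assume that $\int x^\gamma f\,dx=0$ for $|\gamma|\leq2$.

  Finally, fix $\varphi\in\CIc(\Omega)$ with $\int\varphi=1$. As $\Omega$ is connected, the Poincar\'e lemma with compact supports, $H^3_{\mathrm c}(\Omega)\cong\R$, writes any $u\in\CIc(\Omega)$ as $(\int u)\varphi+\pa_au_a$ with $u_a\in\CIc(\Omega)$. Applying this three times gives
  \[
    f=\sum_{|\alpha|\leq2}b_\alpha\pa^\alpha\varphi+\sum_{|\alpha|=3}\pa^\alpha F_\alpha,\qquad b_\alpha\in\R^3,\ F_\alpha\in\CIc(\Omega;\R^3).
  \]
  Integration against $x^\gamma$ for $|\gamma|=0,1,2$ in turn shows that all $b_\alpha$ vanish. Hence $f\in\cR$.
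\end{proof}

Let $g$ be an admissible Einstein metric near $U_p$. Its \emph{charge} $Q_g\in\conf^*$ is
\[
  Q_g(Y)=\int k(g)(Y,\nu)\,dA,
\]
where we integrate over a geodesic sphere around $p$, with unit normal $\nu$ pointing towards $p$. The radius does not matter: $k(g)$ is trace-free, and divergence-free by Proposition~\ref{PropA}\eqref{ItA1}, so $k(g)(Y,\cdot)$ is divergence-free.

\begin{prop}
\label{PropSGlue}
  Let $N\geq2$, and let $V_j$ be punctured open balls around $p_j$ with pairwise disjoint closures. Let $g_j$ be admissible Einstein metrics near $U_{p_j}$. Then there is an admissible Einstein metric near $S=\Sph^3\setminus\{p_1,\ldots,p_N\}$ which equals $g_j$ near each $V_j$ if and only if $\sum_jQ_{g_j}=0$.
\end{prop}
\begin{proof}
  The set $\Omega=\Sph^3\setminus\bigcup_j\ol{V_j}$ is connected, and $-p_j\notin\ol{V_j}$ since $N\geq2$. Let $g_0$ be any admissible metric near $S$ which equals $g_j$ near each $V_j$. The divergence theorem gives
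  \begin{equation}
  \label{EqSStokes}
    \int_\Omega\bigl(\dv_hk(g_0)\bigr)(Y)\,d\mathrm{vol}_h=\sum_jQ_{g_j}(Y),\qquad Y\in\conf.
  \end{equation}
  If $g_0$ is Einstein, the left hand side vanishes by Proposition~\ref{PropA}\eqref{ItA1}. This proves necessity.

  For sufficiency, choose $\chi_j\in\CI(\Sph^3)$ with disjoint supports, equal to $1$ in a neighborhood of $\ol{V_j}$ and to $0$ in a neighborhood of $-p_j$. As in \cite{Hin21}, put $g_0=g_\dS+\sum_j\chi_j(g_j-g_\dS)$. Then $\dv_hk(g_0)$ has compact support in $\Omega$. By \eqref{EqSStokes} and Lemma~\ref{LemmaSDiv}, it equals $\dv_hk'$ with $k'$ trace-free and compactly supported in $\Omega$. Now apply Proposition~\ref{PropA}\eqref{ItA2} with $k=k(g_0)-k'$ and $S_0=\bigcup_jV_j$.
\end{proof}

\subsection{The balance condition; conclusion of the construction}
\label{SsSC}

We compute charges on the equator $\Sph_p^2\subset\pa M$. There, \eqref{EqSStatic} gives
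\begin{equation}
\label{EqSEquator}
  r\tau=1,\qquad dt=\la p,\cdot\ra,\qquad \nu=p.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{ThmS}]
  If $N=1$, then $\bhm_1=0$, and we take $g=g_\dS$. Let $N\geq2$. The tensor
  \[
    r(g_{p,\bhm}-g_\dS)=2\bhm\,dt^2+\frac{2\bhm r^4}{\mu_0\mu_\bhm}\,\bigl(d(r^{-1})\bigr)^2
  \]
  is smooth near $U_p$, so $g_{p,\bhm}$ is admissible. On the equator, its scattering datum is $2\bhm(dt^2-\frac13h)$. Hence
  \[
    Q_{g_{p,\bhm}}(Y_{u,\fb})=\frac{4\bhm}{3}\int_{\Sph_p^2}\la p,u+\fb y\ra\,dA(y)=\frac{16\pi}{3}\la\bhm p,u\ra.
  \]
  The charges thus sum to zero exactly when $\sum_j\bhm_jp_j=0$, and Proposition~\ref{PropSGlue} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmI}]
  It remains to continue the metric of Theorem~\ref{ThmS} across the horizons, as in \cite[Remark~3.3]{Hin21}. Let $(p,\bhm)=(p_j,\bhm_j)$, and let $r_-<r_+<1$ be the positive roots of $\mu_\bhm$. Choose a smooth function $\beta(r)$ equal to $1$ near $r_-$, to $-1$ near $r_+$, and to $0$ for $r\geq2$. Put $dt_*=dt+\beta\mu_\bhm^{-1}dr$, with $t_*=t$ for $r\geq2$. Then
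  \begin{equation}
  \label{EqSExt}
    g_\bhm=-\mu_\bhm\,dt_*^2+2\beta\,dt_*\,dr+(1-\beta^2)\mu_\bhm^{-1}dr^2+r^2g_{\Sph^2}
  \end{equation}
  is a smooth Einstein metric on $\R_{t_*}\times(0,\infty)_r\times\Sph^2$. The generators of the horizons $r=r_\pm$ have affine parameter $\exp(\half|\pa_r\mu_\bhm(r_\pm)|t_*)$, so they are future complete.

  To place this region in $M$, use the coordinates
  \[
    (\tilde\tau,\tilde x)=\frac{(\cos s,\;x-\la x,p\ra p)}{\sin s+\la x,p\ra}\in[0,\infty)\times p^\perp
  \]
  centered at $p$. By \eqref{EqSStatic}, $ry=\tilde x/\tilde\tau$ and $e^{-2t}=\tilde\tau^2(r^2-1)$. Use the first formula to define $r,y$ for all $\tilde x\neq0$. Define $t_*$ by $e^{-2t_*}=\tilde\tau^2\zeta(r)$, where $\zeta\in\CI([0,\infty))$ is positive and equals $r^2-1$ for $r\geq2$. Then $e^{-2t_*}$ is comparable to $\tilde\tau^2+|\tilde x|^2$. So the region $t_*>t_0$ of \eqref{EqSExt} is identified with the interior of a neighborhood of $p$, minus the line $r=0$, and there \eqref{EqSExt} equals $g_{p,\bhm}$ for $r\geq2$. For large $t_0$, this neighborhood lies over a compact subset of $V_j\cup\{p\}$. After shrinking the domain of $g$ towards $\pa M$, the two metrics agree wherever both are defined, and we take their union.
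\end{proof}

\section{Multi-Kerr--de~Sitter spacetimes}
\label{SK}

In view of Proposition~\ref{PropSGlue}, we only need to compute the charge of a KdS metric.

\subsection{Kerr--de~Sitter metrics and their charges}

Equip $\so_4$ with the inner product $\la\fa,\fb\ra=\half\tr(\fa^T\fb)$. As in \cite[\S4.1]{Hin21}, a black hole is specified by a triple $(p,\bhm,\fa)\in\Sph^3\times\R\times\so_4$ with $\fa p=0$. Put $\bha=|\fa|$, and choose polar coordinates $(\vartheta,\phi)$ on $\Sph_p^2$ in which the vector field $y\mapsto\fa y$ is $\bha\pa_\phi$. The KdS metric \cite{Car68} is the Einstein metric
\[
  g_{p,\bhm,\fa}=-\frac{\Delta_\bhm}{\rho^2}\eta^2+\frac{\rho^2}{\Delta_\bhm}dr_0^2+\frac{\rho^2}{\Theta}d\vartheta_0^2+\frac{\Theta\sin^2\vartheta_0}{\rho^2}\Bigl(\bha\,dt-\frac{r_0^2+\bha^2}{\Xi}d\phi_0\Bigr)^2,
\]
where
\begin{gather*}
  \Xi=1+\bha^2,\qquad \Theta=1+\bha^2\cos^2\vartheta_0,\qquad \rho^2=r_0^2+\bha^2\cos^2\vartheta_0, \\
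  \Delta_\bhm=(r_0^2+\bha^2)(1-r_0^2)-2\bhm r_0,\qquad \eta=dt-\Xi^{-1}\bha\sin^2\vartheta_0\,d\phi_0.
\end{gather*}
It is placed near $U_p$ by means of the static coordinates \eqref{EqSStatic} and
\begin{equation}
\label{EqKCoord}
  \phi=\phi_0-\bha t,\qquad r\cos\vartheta=r_0\cos\vartheta_0,\qquad r\sin\vartheta=\sqrt{(r_0^2+\bha^2)/\Xi}\,\sin\vartheta_0.
\end{equation}
This is the classical change of coordinates for which $g_{p,0,\fa}=g_\dS$; see \cite[Appendix~B]{Sch15}. The \emph{effective mass} is $\bhm_{\rm eff}=\bhm/\Xi^2$. (For general $\Lambda$, one has $\Xi=1+\Lambda\bha^2/3$.)

The scattering datum of this metric is known \cite{MPS17,MP21}, as are its mass and angular momentum charges \cite{ABK15}. We include the calculation.

\begin{lemma}
\label{LemmaK}
  The metric $g=g_{p,\bhm,\fa}$ is admissible near $U_p$, and
  \[
    Q_g(Y_{u,\fb})=\frac{16\pi}{3}\bhm_{\rm eff}\bigl(\la p,u\ra-\la\fa,\fb\ra\bigr).
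  \]
\end{lemma}
\begin{proof}
  The case $\bha=0$ was treated in \S\ref{SsSC}, so let $\bha>0$. Let $y_0\in\Sph_p^2$ have polar coordinates $(\vartheta_0,\phi)$. Then \eqref{EqKCoord} says that $ry=r_0\operatorname{diag}(b,b,1)y_0$, where $b=\sqrt{(1+\bha^2r_0^{-2})/\Xi}$. Thus $(r_0^{-1},t,y_0)$ are smooth coordinates near $U_p$, including at the poles, and $r/r_0$ is smooth and positive. The 1-form $\eta=\Xi^{-1}(\Theta\,dt-\bha\sin^2\vartheta_0\,d\phi)$ is smooth, and hence so is
  \[
    r_0(g_{p,\bhm,\fa}-g_{p,0,\fa})=\frac{2\bhm r_0^2}{\rho^2}\eta^2+\frac{2\bhm r_0^6\rho^2}{\Delta_0\Delta_\bhm}\bigl(d(r_0^{-1})\bigr)^2.
  \]
  This proves admissibility.

  At the boundary, \eqref{EqKCoord} gives $r^2/r_0^2=\Theta/\Xi$ and $\sin^2\vartheta_0=\Theta\sin^2\vartheta$. Put
  \[
    n=(1+\bha^2\sin^2\vartheta)^{1/2}=(\Xi/\Theta)^{1/2},\qquad \xi=dt-\bha\sin^2\vartheta\,d\phi.
  \]
  Then $r/r_0=n^{-1}$ and $\eta=n^{-2}\xi$. On the equator, \eqref{EqSEquator} gives $\xi=\la p-\fa y,\cdot\ra$ and $|\xi|_h=n$, and so
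  \[
    k(g)=2\bhm n^{-5}\bigl(\xi\otimes\xi-\tfrac13n^2h\bigr).
  \]
  Insert \eqref{EqSConf} and $\nu=p$, and discard the terms which are odd under $y\mapsto-y$. This leaves
  \[
    Q_g(Y_{u,\fb})=2\bhm\int_{\Sph_p^2}\Bigl(\bigl(n^{-5}-\tfrac13n^{-3}\bigr)\la p,u\ra-n^{-5}\la\fa y,\fb y\ra\Bigr)dA.
  \]
  The average of $\la\fa y,\fb y\ra$ over $\phi$ is $\la\fa,\fb\ra\sin^2\vartheta=\la\fa,\fb\ra(n^2-1)/\bha^2$. Substituting $z=\cos\vartheta$, so that $n^2=\Xi-\bha^2z^2$, we find
  \[
    I_3:=\int n^{-3}dA=\frac{4\pi}{\Xi},\qquad I_5:=\int n^{-5}dA=\frac{4\pi(3+\bha^2)}{3\Xi^2}.
  \]
  Both $I_5-\frac13I_3$ and $(I_3-I_5)/\bha^2$ equal $8\pi/(3\Xi^2)$, which gives the formula.
\end{proof}

\subsection{Gluing theorem}

\begin{definition}
\label{DefK}
  A collection of triples $(p_j,\bhm_j,\fa_j)$ with $\fa_jp_j=0$, $j=1,\ldots,N$, is \emph{balanced} if the $p_j$ are distinct and
  \[
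    \sum_j\bhm_{{\rm eff},j}\,p_j=0\in\R^4,\qquad \sum_j\bhm_{{\rm eff},j}\,\fa_j=0\in\so_4.
  \]
\end{definition}

\begin{thm}[{\cite[Theorem~4.4]{Hin21}}]
\label{ThmK}
  Let $(p_j,\bhm_j,\fa_j)$, $j=1,\ldots,N$, be balanced. Let $V_j\subset U_{p_j}$ be punctured open balls around $p_j$ with pairwise disjoint closures. Then there is an admissible Einstein metric near $\Sph^3\setminus\{p_1,\ldots,p_N\}$ which equals $g_{p_j,\bhm_j,\fa_j}$ near each $V_j$.
\end{thm}
\begin{proof}
  If $N=1$, then $\bhm_1=0$, and we take $g_\dS$. If $N\geq2$, the charges sum to zero by Lemma~\ref{LemmaK}, and Proposition~\ref{PropSGlue} applies.
\end{proof}

\begin{rmk}
  Proposition~\ref{PropSGlue} is an equivalence. For $N\geq2$, the balance conditions in Theorems~\ref{ThmS} and \ref{ThmK} are therefore also necessary among admissible metrics. In the SdS case, \cite[Theorem~3.4]{Hin21} proves necessity in a larger class.
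\end{rmk}

\begin{thebibliography}{IMOT25}

\bibitem[ABK15]{ABK15}
Abhay Ashtekar, B\'eatrice Bonga, and Aruna Kesavan.
\newblock Asymptotics with a positive cosmological constant: I. Basic framework.
\newblock {\em Class. Quantum Grav.}, 32:025004, 2015.

\bibitem[Ash86]{Ash86}
Abhay Ashtekar.
\newblock New variables for classical and quantum gravity.
\newblock {\em Phys. Rev. Lett.}, 57:2244--2247, 1986.

\bibitem[Bei97]{Bei97}
Robert Beig.
\newblock TT-tensors and conformally flat structures on 3-manifolds.
\newblock {\em Banach Center Publ.}, 41:109--118, 1997.

\bibitem[Car68]{Car68}
Brandon Carter.
\newblock Hamilton--Jacobi and Schr\"odinger separable solutions of Einstein's equations.
\newblock {\em Comm. Math. Phys.}, 10:280--310, 1968.

\bibitem[Cor00]{Cor00}
Justin Corvino.
\newblock Scalar curvature deformation and a gluing construction for the Einstein constraint equations.
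\newblock {\em Comm. Math. Phys.}, 214:137--189, 2000.

\bibitem[Del12]{Del12}
Erwann Delay.
\newblock Smooth compactly supported solutions of some underdetermined elliptic PDE, with gluing applications.
\newblock {\em Comm. Partial Differential Equations}, 37:1689--1716, 2012.

\bibitem[Del26]{Del26}
Erwann Delay.
\newblock Natural potentials for TT tensors, divergence-free symmetric tensors and linearised relativistic initial data.
\newblock arXiv:2611.09303, 2026.

\bibitem[FG12]{FG12}
Charles Fefferman and C.~Robin Graham.
\newblock {\em The ambient metric}.
\newblock Princeton University Press, 2012.

\bibitem[Fri86]{Fri86}
Helmut Friedrich.
\newblock Existence and structure of past asymptotically simple solutions of Einstein's field equations with positive cosmological constant.
\newblock {\em J. Geom. Phys.}, 3:101--117, 1986.

\bibitem[Fri95]{Fri95}
Helmut Friedrich.
\newblock Einstein equations and conformal structure: existence of anti-de~Sitter-type space-times.
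\newblock {\em J. Geom. Phys.}, 17:125--184, 1995.

\bibitem[GL91]{GL91}
C.~Robin Graham and John~M. Lee.
\newblock Einstein metrics with prescribed conformal infinity on the ball.
\newblock {\em Adv. Math.}, 87:186--225, 1991.

\bibitem[Hin21]{Hin21}
Peter Hintz.
\newblock Black hole gluing in de~Sitter space.
\newblock {\em Comm. Partial Differential Equations}, 46:1280--1318, 2021. arXiv:2001.10401.

\bibitem[Hin24]{Hin24}
Peter Hintz.
\newblock Asymptotically de~Sitter metrics from scattering data in all dimensions.
\newblock {\em Phil. Trans. R. Soc. A}, 382, 2024. arXiv:2311.02739.

\bibitem[IMOT25]{IMOT25}
Philip Isett, Yuchen Mao, Sung-Jin Oh, and Zhongkai Tao.
\newblock Integral formulas for under/overdetermined differential operators via recovery on curves and the finite-dimensional cokernel condition I: General theory.
\newblock arXiv:2509.04617, 2025.

\bibitem[Kat75]{Kat75}
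Tosio Kato.
\newblock The Cauchy problem for quasi-linear symmetric hyperbolic systems.
\newblock {\em Arch. Rational Mech. Anal.}, 58:181--205, 1975.

\bibitem[Kra11]{Kra11}
Kirill Krasnov.
\newblock Pleba\'nski formulation of general relativity: a practical introduction.
\newblock {\em Gen. Relativity Gravitation}, 43:1--15, 2011.

\bibitem[MP21]{MP21}
Marc Mars and Carlos Pe\'on-Nieto.
\newblock Free data at spacelike $\mathcal I$ and characterization of Kerr--de~Sitter in all dimensions.
\newblock arXiv:2105.06881, 2021.

\bibitem[MPS17]{MPS17}
Marc Mars, Tim-Torben Paetz, and Jos\'e M.~M. Senovilla.
\newblock Classification of Kerr--de~Sitter-like spacetimes with conformally flat $\mathcal I$.
\newblock {\em Class. Quantum Grav.}, 34:095010, 2017. arXiv:1610.09846.

\bibitem[N\"ut24]{Nut24}
Andrea N\"utzi.
\newblock A support preserving homotopy for the de~Rham complex with boundary decay estimates.
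\newblock arXiv:2404.18005, 2024.

\bibitem[N\"ut25]{Nut25}
Andrea N\"utzi.
\newblock Perturbations of Minkowski spacetime with regular conformal compactification.
\newblock arXiv:2510.01964, 2025.

\bibitem[Ple77]{Ple77}
Jerzy~F. Pleba\'nski.
\newblock On the separation of Einsteinian substructures.
\newblock {\em J. Math. Phys.}, 18:2511--2520, 1977.

\bibitem[RSR18]{RSR18}
Igor Rodnianski and Yakov Shlapentokh-Rothman.
\newblock The asymptotically self-similar regime for the Einstein vacuum equations.
\newblock {\em Geom. Funct. Anal.}, 28:755--878, 2018.

\bibitem[RT14]{RT14}
Michael Reiterer and Eugene Trubowitz.
\newblock The graded Lie algebra of general relativity.
\newblock arXiv:1412.5561, 2014.

\bibitem[Sch08]{Sch08}
Martin Schottenloher.
\newblock {\em A mathematical introduction to conformal field theory}.
\newblock Springer, second edition, 2008.

\bibitem[Sch15]{Sch15}
Volker Schlue.
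\newblock Global results for linear waves on expanding Kerr and Schwarzschild de~Sitter cosmologies.
\newblock {\em Comm. Math. Phys.}, 334:977--1023, 2015.

\bibitem[Tay11]{Tay11}
Michael~E. Taylor.
\newblock {\em Partial differential equations III. Nonlinear equations}.
\newblock Springer, second edition, 2011.

\bibitem[Ver25]{Ver25}
Markus Verlemann.
\newblock Gluing charged black holes into de~Sitter space.
\newblock arXiv:2504.08869, 2025.

\bibitem[VK16]{VK16}
Juan~A. Valiente~Kroon.
\newblock {\em Conformal methods in general relativity}.
\newblock Cambridge University Press, 2016.

\end{thebibliography}

\end{document}
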